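\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,authoryear]{natbib}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp safe-side calculations in the absence of the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rates in a life table are averages over the information that the insurer does not keep, and it is common to compute with them as if the retained information were Markovian. We determine how wrong the outcome can be. For any non-monotone information generated by a pure jump process and any bounded path-dependent claim, the largest expected value compatible with the table equals the infimum of the premiums of Markov contracts that dominate the claim. For state-wise prospective reserves and stop-loss premiums, the sharp bounds are given by a variational form of Thiele's equation. For capped benefits in a model with $m$ states, the true premium exceeds the as-if-Markov premium by at most a factor of order $2^m$, whatever the rates, the horizon and the dependence structure, and this order is exact. For stochastic retirement we obtain the bounds in closed form.
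\end{abstract}

\section{Introduction}

Pensioners are pooled regardless of their health before retirement, and personal records are erased on request or after a retention period. The resulting transition rates are averages over what has been discarded. Practitioners insert them into the formulas for Markov chains, although the retained information is rarely Markovian. \citet{CF21} put the validity of this as-if-Markov practice on the agenda. Building on \citet{C21}, they showed that Thiele's equation for the true reserves contains an additional backward term. That term involves reserves conditional on information which has just been discarded. The table does not reveal these quantities, so the equation describes the error of the practice without bounding it.

In this paper we find the exact range of the error. We fix the table, allow every intertemporal dependence structure that reproduces it, and answer three questions.
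\begin{itemize}
\item Premiums: Which expected values of a path-dependent claim are compatible with the table? Theorem~\ref{thm:duality} gives the answer for all bounded measurable claims and for arbitrary records, including those of \citet{CF21}. It also identifies the claims for which the practice is valid.
\item Reserves and risk: What replaces Thiele's equation and Hattendorff's theorem? Theorem~\ref{thm:thiele} gives sharp bounds for state-wise reserves, stop-loss premiums and expected shortfall, in terms of the table alone.
\item Loadings: Is there a safety loading that works for all tables at once? For concave functions of the benefits, such as caps, Theorem~\ref{thm:loading} shows that there is. The best loading factor for $m$ states lies between $2^{m-2}$ and a universal constant times $2^m$.
\end{itemize}

Averaged rates are known to give the correct occupation probabilities \citep{DS01}. \citet{CD25} study reserve-dependent payments under as-if-Markov information. Most recently, \citet{CW26} characterize the solution of the classic Thiele equation with averaged rates by an unbiasedness property. They name the sufficiency of reserves and lapse risk as reasons to understand how it differs from the true reserve. The comparison theorems of \citet{CF24} apply to general dependence structures, but they compare two fully specified models, and robust approaches such as \citet{DH26} vary the rates. We are not aware of earlier sharp bounds over all dependence structures with given averaged rates.

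Our methods have several sources. Bounds under given marginal distributions are classic in risk theory \citep{DDGKV02}. The proof of Theorem~\ref{thm:duality} starts from the duality theorem of \citet{Kel84} and uses a relaxation by partial transport in the spirit of \citet{BLS12}. The additional difficulty is that histories contain arbitrarily many transitions, which must fit together and occur at distinct times. The link between stop-loss bounds and network flows behind Theorem~\ref{thm:thiele} goes back to \citet{MN79} and \citet{KH86}, and \citet{Lov21} develops flows and their path decompositions on measurable spaces. Theorem~\ref{thm:loading} is a Markovian counterpart of the correlation gap of \citet{ADSY12}, which compares arbitrary with independent coordinates. Its proof uses the idea of barriers for martingales with few values. This idea is due to \citet{Son87,Son08}, and \citet{Son91} applied it to compare a process with the associated Markov chain. To our knowledge, our construction of barriers, the order $2^m$ and the matching examples are new.

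Section~\ref{sec:sketch} sketches the results in a simplified setting. Section~\ref{sec:setup} introduces tables and shows how to construct models from them. Path-dependent claims are treated in Section~\ref{sec:duality}, reserves and losses in Section~\ref{sec:thiele}, and universal loadings in Section~\ref{sec:loading}. Section~\ref{sec:retirement} applies the results to stochastic retirement.

\section{Short sketch of concepts and results}\label{sec:sketch}

In this section only, we assume that intensities and derivatives exist. Let $Z$ be a pure jump process on a finite set $S$ with counting processes $N_{jk}$, and suppose that the insurer keeps nothing but the current state. The table consists of the initial distribution and the averaged intensities $\mu_{jk}$, defined by
\begin{align*}
\E[N_{jk}(\d t)]=p_j(t)\,\mu_{jk}(t)\,\d t,\qquad p_j(t)=P(Z_t=j).
\end{align*}
Let $\M$ be the set of all laws of $Z$ with this table. The Markov chain with intensities $\mu_{jk}$ is one of them. A Markov contract has sojourn payments $b_j(t)$ and transition payments $b_{jk}(t)$, which we always discount to time zero. Its premium is the same for all $P\in\M$.

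\subsubsection*{Path-dependent claims}

Waiting periods, maximal benefit periods and caps lead to claims $\Phi$ whose expectation depends on $P$. The premium of any Markov contract that always pays at least $\Phi$ is on the safe side. We prove that, for bounded $\Phi$, nothing better is available:
\begin{align*}
\sup_{P\in\M}\E_P[\Phi]=\inf\{\text{premium of }H : H\text{ is a Markov contract and }H\geq\Phi\}.
\end{align*}

\subsubsection*{Reserves and losses}

Let $Y(t)$ be the future payments of a Markov contract with horizon $T$. The state-wise reserve $V_j(t)=\E_P[Y(t)\,|\,Z_t=j]$ depends on $P$. If $Y(t)$ is bounded, then
\begin{align*}
\sup_{P\in\M}V_j(t)=\inf_W\bigg\{W_j(t)+\sum_{i\in S}\int_t^T\frac{p_i}{p_j(t)}\Big((W_i'+b_i)^++\sum_{k:k\neq i}\mu_{ik}\,(b_{ik}+W_k-W_i)^+\Big)\d s\bigg\},
\end{align*}
where $W=(W_i)_{i\in S}$ runs through deterministic functions that vanish at $T$. The classic Thiele equation requires the inner bracket, with the positive parts removed, to be zero. Without the Markov property, gains no longer offset losses.

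\subsubsection*{Universal loadings}

Let $Q\in\M$ be the Markov chain, let the payments be non-negative, and let $\varphi$ be increasing and concave with $\varphi(0)=0$. We prove that
\begin{align*}
\E_P[\varphi(Y(0))]\leq C_m\,\E_Q[\varphi(Y(0))],\qquad P\in\M,
\end{align*}
where the best constant $C_m$ is of order $2^m$ for $m=|S|$. It does not depend on the horizon, the rates or the number of transitions.

\subsubsection*{Example: Stochastic retirement}

Suppose that new retirements keep a pool of pensioners at a constant size and that the averaged mortality in the pool is $5\%$ per year. At zero interest, the as-if-Markov reserve for a 20-year life annuity is $12.6$. The true reserves compatible with this table form an interval with endpoints $10$ and $20$. If the pool is closed to new entrants, the interval shrinks to a point.

\section{Modeling of tables}\label{sec:setup}

Let $E$ be a standard Borel space of records, and let $T$ be a time after the end of the contract. A \emph{history} is a finite sequence
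\begin{align*}
\omega=(x_0,t_1,x_1,\ldots,t_n,x_n),\qquad 0<t_1<\cdots<t_n<T,\quad x_i\in E,\quad x_i\neq x_{i-1}.
\end{align*}
The histories form a standard Borel space $\Omega$. Put $t_0=0$, $t_{n+1}=T$ and $x_{-1}=x_{n+1}=\partial$, where $\partial\notin E$. The record at time $t\in[t_i,t_{i+1})$ is $X_t=x_i$, and $X_T=x_n$. The retained information $\mathcal G_t=\sigma(X_t)$ is in general non-monotone. The information structures of \citet{CF21} arise for $X_t=(Z_t,G_t)$ in their notation.

The \emph{events} of $\omega$ are the triples $e_i=(t_i,x_{i-1},x_i)$, $0\leq i\leq n+1$. We call $e_0$ initial and $e_{n+1}$ terminal. Let $\U$ be the space of all events, and let $N=\sum_i\delta_{e_i}$. We write $|\cdot|$ for the total mass of a measure.

\begin{definition}
The \emph{table} of a measure $\nu$ on $\Omega$ is the measure $\Lambda^\nu=\int N\,\d\nu$ on $\U$. Throughout, $\Lambda$ is the table of some probability measure $P^0$, and $|\Lambda|<\infty$. The \emph{models} with this table are the elements of $\M=\{P:\Lambda^P=\Lambda\}$.
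\end{definition}

Every $P\in\M$ is a probability measure, because each history has exactly one initial event. The law of $X_t$ is the same in all models, and we omit the subscript of $\E_P$ whenever an expectation does not depend on $P$. Thus $\Lambda$ carries the same information as the initial distribution together with the averaged transition rates. A statement holds \emph{quasi-surely} (q.s.) if it holds for all histories that avoid some $\Lambda$-null set of events. It then holds almost surely in every model.

A \emph{Markov contract} is a random variable $H=\int h\,\d N$ with $h\in L^1(\Lambda)$. Its premium is $\E[H]=\int h\,\d\Lambda$. Sojourn payments are covered by this definition, see~\eqref{eq:eventform}.

\subsubsection*{Entries, exits and sojourns}

For a measure $\Gamma\leq\Lambda$, let $\Gamma^\inn$ be the image of its non-terminal part under $(t,x,x')\mapsto(x',t)$. Let $\Gamma^\out$ be the image of its non-initial part under $(t,x,x')\mapsto(x,t)$. The measures $\Lambda^\inn$ and $\Lambda^\out$ have the same first marginal $\varrho$. We disintegrate $\Gamma^\inn(\d x,\d t)=\varrho(\d x)\Gamma_x^\inn(\d t)$, and likewise for $\Gamma^\out$. Define the occupation
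\begin{align*}
p^\Gamma_x(t)=\Gamma^\inn_x([0,t))-\Gamma^\out_x([0,t]),\qquad p_x=p_x^\Lambda.
\end{align*}
Statements about $x$ are meant $\varrho$-almost everywhere and simultaneously for all $t\in[0,T]$. Note that $p^\Gamma_x(T)=|\Gamma^\inn_x|-|\Gamma^\out_x|$ and $p_x(T)=0$.

The \emph{sojourns} of a history are the triples $(x_i,t_i,t_{i+1})$, $0\leq i\leq n$. If $\Gamma=\Lambda^\nu$, the $\nu$-integral of the counting measure of sojourns has the form $\varrho(\d x)\sigma_x^\nu(\d s,\d u)$. The measure $\sigma^\nu_x$ lives on $\{s<u\}$, has the marginals $\Gamma_x^\inn$ and $\Gamma_x^\out$, and satisfies
\begin{align}\label{eq:occ}
p^\Gamma_x(t)=\sigma_x^\nu(s<t<u).
\end{align}
The next lemma is applied to $\sigma=\sigma_x^{P^0}$, for which $p=p_x$.

\begin{lemma}\label{lem:sojourn}
Let $\sigma$ be a finite measure on $\{(s,u):0\leq s<u\leq T\}$, and let $p(t)=\sigma(s<t<u)$.
\begin{enumerate}
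\item[(a)] The set $\{p>0\}$ is a countable union of disjoint open intervals $(\alpha_i,\beta_i)$. For $\sigma$-almost every $(s,u)$ there is an $i$ with $\alpha_i\leq s<u\leq\beta_i$.
\item[(b)] Let $\sigma_r$, $r\in\mathbb N$, be measures on the same set whose two marginals are dominated by those of $\sigma$, and suppose that $\eta_r=|\sigma|-|\sigma_r|\to0$. Then
\begin{align}\label{eq:excess}
\sigma_r(s<t<u)\leq p(t)+\eta_r,\qquad t\in[0,T],
\end{align}
and $\sigma_r\big(\inf_{s<t<u}p(t)<\eta_r/\varepsilon\big)\to0$ for each $\varepsilon>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Fatou's lemma, $p$ is lower semicontinuous, so $\{p>0\}$ is open. Choose a countable dense subset of $\{p=0\}$. An open interval that meets $\{p=0\}$ contains a point of this subset, and the intervals containing such a point form a $\sigma$-null set.

(b) We have $\sigma_r(s<t)\leq\sigma(s<t)$ and $\sigma_r(u\leq t)\geq\sigma(u\leq t)-\eta_r$. Subtraction gives~\eqref{eq:excess}.

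Fix $\gamma>0$. By (a), there are $k$ of the intervals and points $\alpha_i\leq\alpha_i'<\beta_i'\leq\beta_i$ such that
\begin{align*}
\sigma\Big(s\notin\bigcup_{i\leq k}[\alpha'_i,\beta_i)\Big)\leq\gamma,\qquad\sigma\Big(u\notin\bigcup_{i\leq k}(\alpha_i,\beta'_i]\Big)\leq\gamma.
\end{align*}
We can arrange that $\alpha_i'=\alpha_i$ only if $\sigma(s=\alpha_i)>0$, and that $\beta_i'=\beta_i$ only if $\sigma(u=\beta_i)>0$. Then $p$ is bounded away from zero on each $(\alpha_i',\beta_i')$. Indeed, it is bounded away from zero on compact subsets of $(\alpha_i,\beta_i)$, while $p(\alpha_i+)\geq\sigma(s=\alpha_i)$ and $p(\beta_i-)\geq\sigma(u=\beta_i)$.

The two displayed bounds also hold for $\sigma_r$. Moreover, $\sigma_r(s<\beta_i<u)\leq\eta_r$ by~\eqref{eq:excess}. Outside a set of $\sigma_r$-measure at most $2\gamma+k\eta_r$, the interval $(s,u)$ is therefore contained in some $(\alpha_i',\beta_i')$. Let $r\to\infty$ and then $\gamma\downarrow0$.
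\end{proof}

\subsubsection*{Construction of models}

\begin{proposition}\label{prop:realize}
If $\Gamma\leq\Lambda$ and $\varepsilon p_x\leq p_x^\Gamma\leq p_x$ for some $\varepsilon>0$, then $\Gamma$ is the table of a measure on $\Omega$.
\end{proposition}
\begin{proof}
We first match entries and exits in the order of their occurrence. Since $p_x^\Gamma(T)=0$, the measures $\Gamma_x^\inn$ and $\Gamma_x^\out$ have equal mass. Let $F,G$ be their distribution functions, and let $s(y),u(y)$, $0<y<|\Gamma_x^\inn|$, be their left-continuous quantile functions. We claim that $s(y)<u(y)$ for almost every $y$.

Put $t=u(y)$. Then $y\leq G(t)\leq F(t-)$. If $s(y)\geq t$, then also $F(t-)\leq y$. In this case $y=G(t)$ and $p^\Gamma_x(t)=0$, hence $p_x(t)=0$. By Lemma~\ref{lem:sojourn}(a), $\Gamma_x^\out$-almost every zero of $p_x$ is one of the points $\beta_i$. So the exceptional values of $y$ lie in the union of a null set and the countable set $\{G(\beta_i)\}$, which proves the claim.

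The image of $\varrho(\d x)\,\d y$ under $(x,y)\mapsto(x,s(y),u(y))$ is a measure $\sigma$ on sojourns with marginals $\Gamma^\inn$ and $\Gamma^\out$. Define a kernel $\Pi$ on $\U$ as follows. From an event that enters $x\in E$ at time $s$, draw $u$ from the conditional distribution of $\sigma$ given $(x,s)$. Then draw an event from the conditional distribution of $\Gamma$ given that $x$ is left at time $u$. For terminal events let $\Pi$ vanish. If $\Gamma_0$ is the initial part of $\Gamma$, then $\Gamma=\Gamma_0+\Gamma\Pi$.

It follows that $\Gamma\Pi^n$ decreases to a finite measure $\Gamma_\infty$ with $\Gamma_\infty\Pi=\Gamma_\infty$. Comparing masses shows that $\Gamma_\infty$ does not charge terminal events. As $\Pi$ strictly increases the time coordinate, comparing the integrals of that coordinate gives $\Gamma_\infty=0$. Hence $\Gamma=\sum_{n\geq0}\Gamma_0\Pi^n$. The chain with initial measure $\Gamma_0$ and kernel $\Pi$ thus reaches a terminal event in finitely many steps, and its law has the table $\Gamma$.
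\end{proof}

We call $\Gamma$ a \emph{sub-table} if $\Gamma\leq\Lambda$ and $0\leq p_x^\Gamma\leq p_x$. Up to a small perturbation, every sub-table describes a sub-portfolio in some model.

\begin{corollary}\label{cor:sub}
For each sub-table $\Gamma$ and $0<\varepsilon<1/2$ there are measures $\nu_1,\nu_2$ on $\Omega$ such that $\nu_1+\nu_2\in\M$ and $\Lambda^{\nu_1}=(1-2\varepsilon)\Gamma+\varepsilon\Lambda$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:realize} to $(1-2\varepsilon)\Gamma+\varepsilon\Lambda$ and to $(1-2\varepsilon)(\Lambda-\Gamma)+\varepsilon\Lambda$.
\end{proof}

\section{Path-dependent claims}\label{sec:duality}

\begin{theorem}[Safe-side duality]\label{thm:duality}
For each bounded Borel function $\Phi$ on $\Omega$,
\begin{align*}
\sup_{P\in\M}\E_P[\Phi]=\inf\big\{\E[H]:H\text{ is a Markov contract and }H\geq\Phi\text{ q.s.}\big\}.
\end{align*}
\end{theorem}

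\begin{corollary}\label{cor:valid}
The premium $\E_P[\Phi]$ is the same for all $P\in\M$ if and only if for each $\varepsilon>0$ there are Markov contracts $H_-\leq\Phi\leq H_+$ q.s.\ with $\E[H_+-H_-]\leq\varepsilon$.
\end{corollary}

The corollary follows by applying the theorem to $\Phi$ and $-\Phi$. It says that the table determines the premiums of Markov contracts and their limits, and of no other bounded claims. Since $\M$ is convex, the possible premiums of any bounded claim form an interval, and the theorem gives both endpoints. We do not assert that the endpoints are attained. With $\Phi\one_A(X_t)$ in place of $\Phi$, one obtains the range of the reserve $\E_P[\Phi\,|\,X_t\in A]$ under the non-monotone information, because $P(X_t\in A)$ is known.

The proof uses the following theorem of \citet[Section 2]{Kel84}. Given $n$ probability measures on Polish spaces and a bounded Borel function $c$ on the product space, the supremum of $\int c\,\d\gamma$ over all couplings $\gamma$ equals the infimum of the sum of the integrals of $f_1,\ldots,f_n$. Here the infimum is over integrable Borel functions with $\sum_if_i(u_i)\geq c(u_1,\ldots,u_n)$ everywhere.

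\begin{lemma}\label{lem:packing}
Let $\Psi\geq0$ be a Borel function on $\Omega$ that is bounded on each set $\{|N|\leq n\}$. Suppose that $s^*=\sup\{\int\Psi\,\d\nu:\Lambda^\nu\leq\Lambda\}$ is finite. Then there is a Borel function $h:\U\to[0,\infty]$ with $\int h\,\d\Lambda\leq s^*$ and $\int h\,\d N\geq\Psi$.
\end{lemma}
\begin{proof}
Fix $n$, add a point $*$ to $\U$, and put $\Lambda^*=\Lambda+n\delta_*$. Let $c(u_1,\ldots,u_n)=\Psi(\omega)$ if the entries different from $*$ list each event of a history $\omega$ exactly once, in any order. Otherwise let $c=0$. The function $c$ is bounded, Borel and symmetric.

Let $\gamma$ be a measure whose $n$ marginals all equal $\Lambda^*/n$. Its restriction to the tuples that describe histories induces a measure $\nu$ with $\Lambda^\nu\leq\Lambda$, so $\int c\,\d\gamma\leq s^*$. Apply Kellerer's theorem and let $f$ be the average of nearly optimal functions $f_1,\ldots,f_n$. By symmetry,
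\begin{align*}
\sum_if(u_i)\geq c(u_1,\ldots,u_n),\qquad\int f\,\d\Lambda^*\leq s^*+1/n.
\end{align*}
Constant tuples show that $f\geq0$. Let $h_n=f+nf(*)$ on the initial events and $h_n=f$ on the rest of $\U$. The initial events have $\Lambda$-mass one. Hence $\int h_n\,\d\Lambda\leq s^*+1/n$, and $\int h_n\,\d N\geq\Psi$ on $\{|N|\leq n\}$.

By \citet[Lemma A1.1]{DS94}, there are convex combinations $\tilde h_n$ of $h_n,h_{n+1},\ldots$ that converge $\Lambda$-almost everywhere in $[0,\infty]$. Put $h=\limsup_n\tilde h_n$. Fatou's lemma bounds its integral by $s^*$. The inequality $\int h\,\d N\geq\Psi$ holds because each history has finitely many events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Constants are Markov contracts, so we may assume that $0\leq\Phi\leq1$. Denote the infimum by $I$. Clearly $0\leq\sup_P\E_P[\Phi]\leq I$.

For $r\in\mathbb N$, apply Lemma~\ref{lem:packing} to $\Psi=\Phi+r|N|$. The Markov contract $\int(h-r)\,\d N$ dominates $\Phi$ quasi-surely, and therefore
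\begin{align*}
I\leq\sup\Big\{\int\Phi\,\d\nu-r\,|\Lambda-\Lambda^\nu| : \Lambda^\nu\leq\Lambda\Big\}.
\end{align*}
Choose $\nu_r$ within $1/r$ of this supremum. Since $|\nu_r|\leq1$,
\begin{align*}
\int\Phi\,\d\nu_r\geq I-1/r,\qquad|\Lambda-\Lambda^{\nu_r}|\leq2/r.
\end{align*}
The remainder $\Lambda-\Lambda^{\nu_r}$ may have negative occupation, so we have to modify $\nu_r$ before we can complete it to a model.

Let $\eta_r(x)=|\Lambda_x^\inn|-|\sigma_x^{\nu_r}|\geq0$. Then $\int\eta_r\,\d\varrho\leq2/r$, and along a subsequence $\eta_r(x)\to0$ for almost every $x$. Fix $0<\varepsilon<1$. Call a sojourn $(x,s,u)$ bad if $p_x(t)<\eta_r(x)/\varepsilon$ for some $t\in(s,u)$. The bad sojourns form an analytic, hence universally measurable, set. Let $\nu_r'$ be the restriction of $\nu_r$ to the histories without bad sojourns. Lemma~\ref{lem:sojourn}(b) and dominated convergence give
\begin{align*}
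|\nu_r-\nu_r'|\leq\int\sigma_x^{\nu_r}(\text{bad})\,\varrho(\d x)\longrightarrow0.
\end{align*}
Let $q_x$ be the occupation of the table of $\nu_r'$. By~\eqref{eq:occ} and~\eqref{eq:excess}, $q_x\leq p_x+\eta_r(x)$. Moreover, $q_x$ vanishes wherever $\eta_r(x)>\varepsilon p_x$. Hence $q_x\leq(1+\varepsilon)p_x$, and the measure $\Gamma=\Lambda-(1-\varepsilon)\Lambda^{\nu_r'}$ satisfies $\varepsilon^2p_x\leq p^\Gamma_x\leq p_x$.

By Proposition~\ref{prop:realize}, $\Gamma=\Lambda^\nu$ for some $\nu$. Then $P=\nu+(1-\varepsilon)\nu_r'$ is a model, and
\begin{align*}
\E_P[\Phi]\geq(1-\varepsilon)\big(I-1/r-|\nu_r-\nu_r'|\big).
\end{align*}
Let $r\to\infty$ along the subsequence, and then $\varepsilon\downarrow0$.
\end{proof}

\section{Variational Thiele equation}\label{sec:thiele}

Consider the discounted payments
\begin{align}\label{eq:payments}
B(\d t)=B_{X_{t-}}(\d t)+\sum_{i=1}^nb(e_i)\,\delta_{t_i}(\d t),\qquad Y(t)=B((t,T)).
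\end{align}
Here $x\mapsto B_x$ is a kernel of signed measures on $(0,T)$ with uniformly bounded total variation. The function $b$ is bounded and Borel, and it vanishes on initial and terminal events. With $\bar B_x(t)=B_x((t,T))$ and $\bar B_\partial=0$,
\begin{align}\label{eq:eventform}
Y(0)=\int\hat b\,\d N,\qquad\hat b(t,x,x')=b(t,x,x')+\bar B_{x'}(t)-\bar B_x(t).
\end{align}

A \emph{reserving rule} is a Borel function $(x,t)\mapsto W_x(t)$ that is c\`adl\`ag in $t$, has total variation bounded uniformly in $x$, and vanishes at $t=T$. We put $W_\partial=0$. The rule generates the losses and the sums at risk
\begin{align*}
L^W(t)&=B((0,t])+W_{X_t}(t)-W_{X_0}(0),\\
R^W(t,x,x')&=B_x(\{t\})+b(t,x,x')+W_{x'}(t)-W_x(t-).
\end{align*}
The expected positive variation of $L^W$ on $(t,T]$ is
\begin{align}\label{eq:posvar}
\mathcal L_t(W)=\int_E\int_{(t,T)}p_x(s)\,(W_x+B_x)^+(\d s)\,\varrho(\d x)+\int_{\{s>t\}}R^W(s,x,x')^+\,\Lambda(\d s,\d x,\d x'),
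\end{align}
where $(W_x+B_x)^+$ is the positive part of the signed measure $W_x(\d s)+B_x(\d s)$. The first term collects the losses during sojourns and the second the losses at events. Both are computed from the table. All infima below run over reserving rules.

\begin{theorem}\label{thm:thiele}
For $0\leq t<T$ and each bounded Borel function $a$ on $E$,
\begin{align*}
\sup_{P\in\M}\E_P\big[(Y(t)-a(X_t))^+\big]=\inf_W\Big\{\E\big[(W_{X_t}(t)-a(X_t))^+\big]+\mathcal L_t(W)\Big\}.
\end{align*}
\end{theorem}

\begin{corollary}[Sharp bounds for state-wise reserves]\label{cor:reserve}
Suppose that $Y(t)$ is quasi-surely bounded. For each Borel set $A$ with $P(X_t\in A)>0$,
\begin{align*}
\sup_{P\in\M}\E_P[Y(t)\,|\,X_t\in A]=\inf_W\bigg\{\E[W_{X_t}(t)\,|\,X_t\in A]+\frac{\mathcal L_t(W)}{P(X_t\in A)}\bigg\}.
\end{align*}
The sharp lower bound is obtained by replacing $B$ with $-B$.
\end{corollary}

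\begin{corollary}[Hattendorff's theorem for unknown dependence]\label{cor:hattendorff}
Let $\mathrm{TV}$ denote the total variation on $[0,T]$. For $a\in\mathbb R$,
\begin{align*}
\sup_{P\in\M}\E_P|Y(0)-a|=\inf_W\E\big[\,|W_{X_0}(0)-a|+\mathrm{TV}(L^W)\big].
\end{align*}
For $0<\alpha<1$, the expected shortfall satisfies
\begin{align*}
\sup_{P\in\M}\mathrm{ES}^P_\alpha(Y(0))=\inf_{a\in\mathbb R}\inf_W\bigg\{a+\frac{\E[(W_{X_0}(0)-a)^+]+\mathcal L_0(W)}{1-\alpha}\bigg\}.
\end{align*}
\end{corollary}

We interpret these results before proving them. Corollary~\ref{cor:reserve} charges the sub-portfolio $\{X_t\in A\}$ with all future losses of the whole portfolio and credits it with none of the gains. This is evidently prudent for any rule $W$. The point is that, for the best rules, some dependence structure comes arbitrarily close to this allocation. The unknown backward sums at risk of \citet{CF21} no longer appear. The right-hand side is a convex minimization problem, and every trial function gives a valid bound.

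Under full information, Hattendorff's theorem expresses the variance through the quadratic variation of the losses \citep{N92}. Corollary~\ref{cor:hattendorff} is its counterpart when only the table is known: the worst mean absolute deviation is the least expected total variation. Finally, Theorem~\ref{thm:thiele} applied to $-B$ and $-a$ gives $\sup_P\E_P[(a(X_t)-Y(t))^+]$. This bounds the cost of a surrender value $a(X_t)$ offered at time $t$, whatever private information the policyholders use.

\begin{proof}[Proof of Theorem~\ref{thm:thiele}]
Since
\begin{align}\label{eq:telescope}
Y(t)=W_{X_t}(t)+L^W(T)-L^W(t),
\end{align}
the left-hand side is at most the right-hand side. For the converse it suffices to consider $t=0$. Indeed, a model on $[t,T]$ for the table of $(X_s)_{s\geq t}$ extends to an element of $\M$ if the past is drawn from $P^0(\,\cdot\,|\,X_t)$.

Let $f(t,x,x')=\hat b(t,x,x')-\one_{\{t=0\}}a(x')$, so that $Y(0)-a(X_0)=\int f\,\d N$. Let $\Theta=\{\theta\in L^\infty(\Lambda):0\leq\theta\leq1\}$, which is convex and weak$^*$ compact. Let $\mathcal K$ be the vector space of kernels
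\begin{align*}
\kappa_x=\sum_{i=1}^k\kappa_i(x)\,\delta_{\tau_i(x)},
\end{align*}
with $k$ finite, $\kappa_i$ bounded and Borel, and $\tau_i:E\to(0,T]$ Borel. For $\Gamma=\theta\Lambda$ define
\begin{align*}
F(\theta,\kappa)=\int f\,\d\Gamma+\int_E\Big(\int p_x\,\d\kappa_x^+-\int p_x^\Gamma\,\d\kappa_x\Big)\varrho(\d x).
\end{align*}

If $\Gamma$ is a sub-table, the bracket is non-negative, and $\inf_\kappa F=\int f\,\d\Gamma$. Otherwise, measurable selection \citep[Theorem 18.1]{Kec95} provides a Borel function $\tau$ and a set of positive $\varrho$-measure on which either $p^\Gamma_x(\tau(x))>p_x(\tau(x))$ throughout, or $p^\Gamma_x(\tau(x))<0$ throughout. Large positive or negative multiples of $\delta_{\tau(x)}$ on this set give $\inf_\kappa F=-\infty$.

Next fix $\kappa$, put $\kappa_\partial=0$, and consider the reserving rule $W_x(t)=\bar B_x(t)-\kappa_x((t,T])$. By the definition of $p^\Gamma_x$,
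\begin{align*}
F(\theta,\kappa)=\int\theta\,g\,\d\Lambda+\int_E\int p_x\,\d\kappa_x^+\,\varrho(\d x),\qquad g(t,x,x')=f(t,x,x')-\kappa_{x'}((t,T])+\kappa_x([t,T]).
\end{align*}
On initial events $g=W_{x'}(0)-a(x')$, and on all other events $g=R^W$. Moreover, $W_x(\d s)+B_x(\d s)=\kappa_x(\d s)$ and $p_x(T)=0$. Hence
\begin{align*}
\sup_{\theta\in\Theta}F(\theta,\kappa)=\E[(W_{X_0}(0)-a(X_0))^+]+\mathcal L_0(W).
\end{align*}

The function $F$ is affine and weak$^*$ continuous in $\theta$, and convex in $\kappa$. By the minimax theorem \citep[Theorem 2]{Fan53}, there is a sub-table $\Gamma$ for which $\int f\,\d\Gamma$ is at least the infimum in the statement. Take $P=\nu_1+\nu_2$ from Corollary~\ref{cor:sub}. Then
\begin{align*}
\E_P[(Y(0)-a(X_0))^+]\geq\int(Y(0)-a(X_0))\,\d\nu_1=(1-2\varepsilon)\int f\,\d\Gamma+\varepsilon\int f\,\d\Lambda,
\end{align*}
and we let $\varepsilon\downarrow0$.
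\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reserve}]
The inequality $\leq$ follows from~\eqref{eq:telescope}. Suppose that $|Y(t)|\leq c$ q.s., and let $a=-c$ on $A$ and $a=c$ elsewhere. Then
\begin{align*}
(Y(t)-a(X_t))^+=\one_A(X_t)(Y(t)+c),\qquad(W_{X_t}(t)-a(X_t))^+\geq\one_A(X_t)(W_{X_t}(t)+c).
\end{align*}
Theorem~\ref{thm:thiele} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hattendorff}]
For the first identity, combine Theorem~\ref{thm:thiele} with~\eqref{eq:telescope}, the relation $|y|=2y^+-y$, and $\E[\mathrm{TV}(L^W)]=2\mathcal L_0(W)-\E[L^W(T)]$.

For the second, recall that $\mathrm{ES}^P_\alpha(Y)=\min_a\{a+\E_P[(Y-a)^+]/(1-\alpha)\}$, where the minimum is attained at an $\alpha$-quantile \citep{RU02}. Since $\E_P|Y(0)|\leq\int|\hat b|\,\d\Lambda$, we may restrict $a$ to a compact interval that does not depend on $P$. The expression is convex and continuous in $a$, and affine in $P$. The minimax theorem allows us to interchange $\sup_P$ and $\min_a$, and Theorem~\ref{thm:thiele} applies.
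\end{proof}

\section{Universal loadings}\label{sec:loading}

Now let $E=S$ have $m\geq2$ elements, and write $Z$ for $X$. We compare an arbitrary $P\in\M$ with a model $Q\in\M$ under which $Z$ is Markovian. If the cumulative averaged rates are finite, $Q$ is the Markov chain with these rates.

Let $C_m$ be the smallest constant such that
\begin{align}\label{eq:loading}
\E_P[\varphi(Y(0))]\leq C_m\,\E_Q[\varphi(Y(0))]
\end{align}
holds in all of the following cases. The horizon, the table on $m$ states and the pair $P,Q$ are arbitrary. The payments~\eqref{eq:payments} satisfy $B_x\geq0$ and $b\geq0$. The function $\varphi:[0,\infty)\to[0,\infty)$ is continuous, concave and non-decreasing, with $\varphi(0)=0$.

\begin{theorem}[Universal loading]\label{thm:loading}
For all $m\geq2$,
\begin{align*}
2^{m-2}\leq C_m\leq10^6\cdot2^m.
\end{align*}
\end{theorem}

The theorem covers benefits with a lifetime cap, benefits with a maximal total duration, and lump sums paid only at the first claim. However many transitions take place, hidden dependence can increase the premium of such a contract only by a factor that depends on the number of states. The lower bound shows that this guarantee deteriorates exponentially as states are added. We have not optimized the factor $10^6$. For a specific table, the bound to use is that of Theorem~\ref{thm:duality}.

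Concavity cannot be dropped. Suppose that a unit benefit is due with probability $\varepsilon$ at each of two dates, and that everybody returns to the same state in between. The excess $(Y(0)-1)^+$ has premium $\varepsilon^2$ under $Q$, but it may have premium $\varepsilon$ under $P$.

\subsubsection*{Barriers}

For the upper bound we construct a cheap dominating Markov contract. Its main ingredient is a randomized barrier that stays away from the values of a supermartingale. The barrier is represented by its distribution function $\psi$, and it depends only on the current marginal distribution.

\begin{lemma}\label{lem:barrier}
For each bounded open interval $I$, each integer $r\geq0$ and each probability measure $\mu$ on $\mathbb R$, there is a non-decreasing function $\psi_\mu^{I,r}$, equal to $0$ on $(-\infty,\inf I]$ and to $1$ on $[\sup I,\infty)$, such that the following holds. Let $\xi,\xi'$ be bounded random variables with laws $\mu,\mu'$ and $\E[\xi'\,|\,\xi]\leq\xi$. Put
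\begin{align*}
\ell(y)=\E[\xi\wedge y]-\E[\xi'\wedge y]\geq0.
\end{align*}
If the restriction of $\mu$ to $I$ is carried by at most $r$ points, then
\begin{align}\label{eq:barrier}
\E\Big[\big(\psi_\mu^{I,r}(\xi)-\psi_{\mu'}^{I,r}(\xi')\big)^+\Big]\leq\frac{c_r}{|I|^2}\int_I\ell(y)\,\d y,
\end{align}
where $|I|$ is the length of $I$ and $c_r\leq189000\cdot2^r$ depends only on $r$.
\end{lemma}
\begin{proof}
We use induction on $r$, for all intervals simultaneously. Write $I=(y_-,y_+)$.

For $r=0$ let $\psi^{I,0}_\mu=\one_{(y_-,\infty)}$. Since $\mu(I)=0$, the left-hand side of~\eqref{eq:barrier} equals $P(\xi\geq y_+,\,\xi'\leq y_-)$. By conditional Jensen's inequality, the event $\{\xi<y_+\}$ contributes a non-negative amount to $\ell(y)$. Hence $\ell(y)\geq(y-y_-)P(\xi\geq y_+,\,\xi'\leq y_-)$ for $y\in I$. Integration gives~\eqref{eq:barrier} with $c_0=2$.

For $r\geq1$ let $K=4(r+1)^2$, $\Delta=|I|/K$ and $y_i=y_-+i\Delta$. For $1\leq i\leq K-1$ put
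\begin{align*}
g_i(y)=\cos^2\Big(\frac{\pi(y-y_i)}{2\Delta}\Big)\one_{(y_{i-1},y_{i+1})}(y).
\end{align*}
These functions have Lipschitz derivatives, and $\sum_i|g_i''|\leq\pi^2\Delta^{-2}\one_I$ almost everywhere. Their sum is positive on $I$ and equals one on $[y_1,y_{K-1}]$. Let
\begin{align*}
M_i=\int g_i\,\d\mu,\qquad M=\sum_iM_i,\qquad\theta_i=M_i/M,
\end{align*}
with $\theta_i=1/(K-1)$ if $M=0$. Define $M_i',M',\theta_i'$ in the same way from $\mu'$.

Consider the intervals $I_i^-=(y_1,y_{i-1})$ and $I_i^+=(y_{i+1},y_{K-1})$. They are understood to be empty if their endpoints are not in increasing order, and empty intervals are omitted from sums. The two lengths add up to at least $(K-4)\Delta$, so
\begin{align}\label{eq:lengths}
D_i:=|I_i^-|^2+|I_i^+|^2\geq\tfrac12(1-4/K)^2|I|^2.
\end{align}
Define
\begin{align*}
\chi_{i,\mu}=\sum_{\pm}\frac{|I_i^\pm|^2}{D_i}\,\psi_\mu^{I_i^\pm,r-1},\qquad\psi_\mu^{I,r}=\sum_i\theta_i\,\chi_{i,\mu}.
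\end{align*}
In words, we select a cell according to its mass and continue to the left or to the right of it, with probabilities proportional to squared lengths. Then
\begin{align}\label{eq:split}
\psi_\mu^{I,r}(\xi)-\psi_{\mu'}^{I,r}(\xi')=\sum_i\theta_i\big(\chi_{i,\mu}(\xi)-\chi_{i,\mu'}(\xi')\big)+\sum_i(\theta_i-\theta_i')\chi_{i,\mu'}(\xi').
\end{align}

If $\theta_i>0$, then each of $I_i^\pm$ contains at most $r-1$ atoms of $\mu$. Indeed, either $\mu(I)=0$, or there is an atom in $(y_{i-1},y_{i+1})$. The intervals $I_i^\pm$ are disjoint and $\ell\geq0$. By the induction hypothesis and~\eqref{eq:lengths}, the expected positive part of the first sum in~\eqref{eq:split} is therefore at most
\begin{align*}
\sum_i\theta_i\,\frac{c_{r-1}}{D_i}\int_I\ell\,\d y\leq\frac{2c_{r-1}}{(1-4/K)^2|I|^2}\int_I\ell\,\d y.
\end{align*}

The second sum in~\eqref{eq:split} is bounded in absolute value by $\frac12\sum_i|\theta_i-\theta_i'|$. It vanishes unless $\xi'\in(y_1,y_{K-1})$, and this event has probability at most $M'$. From
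\begin{align*}
M'(\theta_i'-\theta_i)=(M_i'-M_i)-\theta_i(M'-M)
\end{align*}
we see that its expected absolute value is at most $\sum_i|M_i'-M_i|$. Integration by parts gives $g_i(x)=-\int g_i''(y)(x\wedge y)\,\d y$, so $M_i'-M_i=\int g_i''\,\ell\,\d y$. Consequently,
\begin{align*}
\sum_i|M_i'-M_i|\leq\frac{\pi^2K^2}{|I|^2}\int_I\ell\,\d y.
\end{align*}
This proves~\eqref{eq:barrier} with
\begin{align*}
c_r=2\Big(\frac{(r+1)^2}{r(r+2)}\Big)^{2}c_{r-1}+16\pi^2(r+1)^4.
\end{align*}
Finally, $\prod_{r\geq1}\frac{(r+1)^2}{r(r+2)}=2$ and $\sum_{r\geq1}(r+1)^42^{-r}=299$. Thus $2^{-r}c_r\leq4(2+16\pi^2\cdot299)\leq189000$.
\end{proof}

\begin{proposition}\label{prop:discrete}
Let $(\zeta_k)_{k=0}^n$ be a Markov chain on $S$, not necessarily homogeneous, and let $a_1,\ldots,a_n:S^2\to[0,1]$. Put
\begin{align*}
\Phi(z_0,\ldots,z_n)=1-\prod_{k=1}^n\big(1-a_k(z_{k-1},z_k)\big).
\end{align*}
There are functions $h_k:S^2\to[0,2]$ such that $\sum_kh_k(z_{k-1},z_k)\geq\Phi(z)$ for all $z\in S^{n+1}$ and
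\begin{align*}
\sum_k\E[h_k(\zeta_{k-1},\zeta_k)]\leq2(1+c_m)\,\E[\Phi(\zeta)].
\end{align*}
\end{proposition}
\begin{proof}
Let $P_k(i,j)$ be the transition probabilities, chosen arbitrarily for states of probability zero. Define the reserves $w_k:S\to[0,1]$ by $w_n=0$ and
\begin{align*}
w_{k-1}(i)=\sum_jP_k(i,j)\big(w_k(j)+a_k(i,j)(1-w_k(j))\big).
\end{align*}
Then $\xi_k=w_k(\zeta_k)$ is a supermartingale with at most $m$ values at each time, and
\begin{align}\label{eq:lastclaim}
\sum_k\E\big[a_k(\zeta_{k-1},\zeta_k)(1-\xi_k)\big]=\E[\xi_0]=\E[\Phi(\zeta)]=:J.
\end{align}
Let $\psi_k$ be the function from Lemma~\ref{lem:barrier} for $I=(0,1/2)$, $r=m$ and the law of $\xi_k$. Put $\phi_k=\psi_k\circ w_k$ and
\begin{align*}
h_k(i,j)=a_k(i,j)(1-\phi_k(j))+(\phi_{k-1}(i)-\phi_k(j))^+.
\end{align*}

Fix $z$ and let $\phi^*=\max_k\phi_k(z_k)$. Since $\phi_n=0$, the second terms of $h_k$ add up to at least $\phi^*$ along $z$. The first terms add up to at least $(1-\phi^*)\Phi(z)$. Hence $\sum_kh_k(z_{k-1},z_k)\geq\Phi(z)$.

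We have $1-\psi_k(x)\leq2(1-x)$ on $[0,1]$. By~\eqref{eq:lastclaim}, the first terms therefore have total expectation at most $2J$. For the second terms, apply~\eqref{eq:barrier} to each pair $(\xi_{k-1},\xi_k)$. The corresponding functions $\ell$ add up to $\E[\xi_0\wedge y]\leq J$, so the total expectation is at most $c_mJ/|I|=2c_mJ$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:loading}]
Write $Y=Y(0)$. We first show that
\begin{align}\label{eq:exp}
\E_P[1-e^{-Y}]\leq2(1+c_m)\,\E_Q[1-e^{-Y}].
\end{align}
Divide $(0,T]$ into $n=2^l$ equal cells $(s_{k-1},s_k]$. Let $y_k(i,j)$ be the sum of two terms. The first is the $B_i$-measure of the $k$-th cell. The second is the $\Lambda$-average of $b$ over the transitions from $i$ to $j$ in this cell, taken to be zero if these transitions form a null set. Put $Y_n=\sum_ky_k(Z_{s_{k-1}},Z_{s_k})$. For large $n$, the transitions of a given history lie in different cells. Dominated convergence for the sojourn payments and martingale convergence for the cell averages show that $Y_n\to Y$ quasi-surely.

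Apply Proposition~\ref{prop:discrete} to $\zeta_k=Z_{s_k}$ under $Q$, with $a_k=1-e^{-y_k}$. For $H_n=\sum_kh_k(Z_{s_{k-1}},Z_{s_k})$ this gives
\begin{align*}
1-e^{-Y_n}\leq H_n,\qquad\E_Q[H_n]\leq2(1+c_m)\,\E_Q[1-e^{-Y_n}].
\end{align*}
It remains to compare $\E_P[H_n]$ with $\E_Q[H_n]$. Let $N_n^*$ be the number of transitions that share their cell with another transition, and let $N_{ij}$ count the transitions from $i$ to $j$. Then
\begin{align*}
\sum_k\sum_{i\neq j}\Big|\one_{\{Z_{s_{k-1}}=i,\,Z_{s_k}=j\}}-N_{ij}((s_{k-1},s_k])\Big|\leq2N_n^*.
\end{align*}
By dominated convergence, the expectation of $N_n^*$ tends to zero under $P$ and under $Q$. The expectations of $N_{ij}$ and the one-dimensional distributions agree in the two models. Hence the total variation distances between the two laws of $(Z_{s_{k-1}},Z_{s_k})$, summed over $k$, tend to zero. Since $0\leq h_k\leq2$, we obtain $\E_P[H_n]-\E_Q[H_n]\to0$, and~\eqref{eq:exp} follows.

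For $c>0$ and $y\geq0$,
\begin{align*}
c\,(1-e^{-y/c})\leq y\wedge c\leq\frac{e}{e-1}\,c\,(1-e^{-y/c}).
\end{align*}
Applying~\eqref{eq:exp} to $Y/c$ proves~\eqref{eq:loading} for $\varphi(y)=y\wedge c$, with the constant $2(1+c_m)\,e/(e-1)\leq10^6\cdot2^m$. Every admissible $\varphi$ has the form $\varphi(y)=\beta y+\int(y\wedge c)\,\eta(\d c)$ with $\beta\geq0$ and a measure $\eta$ on $(0,\infty)$. As $\E_P[Y]=\E_Q[Y]$, this completes the proof.
\end{proof}

\subsubsection*{Sharpness}

We think of the portfolio as the unit interval with Lebesgue measure. A \emph{schedule} is a finite sequence of steps at fixed dates. Each step prescribes the mass that moves from each state to each other state, so a schedule and the initial masses define a table. A \emph{routing} selects the individuals who move, and thereby defines a model. In the Markov model, they are drawn at random from the current occupants of each state.

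\begin{lemma}\label{lem:schedule}
Let two states $A$ and $A'$ each hold a mass greater than $f>0$, and let $r\geq0$ further states be empty. For each $\varepsilon>0$ there is a schedule on these $r+2$ states that restores all masses and has the following properties.
\begin{enumerate}
\item[(i)] For any group of mass $f$ in $A$ and any group of mass $f$ in $A'$, some routing interchanges the two groups and returns everybody else to their starting state.
\item[(ii)] In the Markov model, the mass that starts in $A$ and ends in $A'$ is at most $(2^{-r}+\varepsilon)f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r=0$, exchange the mass $f$ in a single step. Suppose that the lemma holds for $r$, and let $C$ be an additional empty state. Choose $v>0$ such that $v+f$ is less than the mass of $A$, and choose $n$ such that $s=f/n<v$. The new schedule first moves the mass $v$ from $A$ to $C$. It then performs $n$ rounds and finally empties $C$ into $A$. Each round applies the schedule for $r$, with $s$ in place of $f$, first to the pair $(A,C)$ and then to the pair $(C,A')$.

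For (i), split the two groups into parts $A_1,\ldots,A_n$ and $A_1',\ldots,A_n'$ of mass $s$. Fill $C$ with individuals outside these groups, and let $A_0'$ be a group of mass $s$ among them. In round $k$, interchange $A_k$ with $A_{k-1}'$, which is then in $C$, and next interchange $A_k$ with $A_k'$. After $C$ has been emptied, we have the required outcome.

For (ii), mark the initial occupants of $A$. Each use of the schedule for $r$ restores the masses, so from start to end it carries the same mass in both directions. This mass is at most $\gamma=(2^{-r}+\varepsilon)s$. By the Markov property, the net transfer of marked mass equals this mass times the difference of the marked fractions in the two states.

Let $x_k$ be the marked fraction in $C$ before round $k$. In this round, the net transfer of marked mass from $A$ to $C$ is at most $\gamma(1-x_k)$. The subsequent net transfer from $C$ to $A'$ is at most $\gamma(x_k+\gamma/v)$. Let $G$ and $G'$ be the sums over $k$ of these two net transfers. The marked mass in $C$ after the last round is $v+G-G'\geq0$. Therefore
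\begin{align*}
2G'\leq v+G+G'\leq v+n\gamma(1+\gamma/v)=v+(2^{-r}+\varepsilon)f\,(1+\gamma/v).
\end{align*}
Choosing first $v$ small and then $n$ large gives $G'\leq(2^{-r-1}+\varepsilon)f$. Since $G'$ is the final marked mass in $A'$, this proves (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:loading}]
Let $r=m-2$ and $0<\varepsilon<1/4$. Start with the mass $1-2\varepsilon$ in $A$ and the mass $2\varepsilon$ in $A'$. Repeat the schedule of Lemma~\ref{lem:schedule}, with $f=\varepsilon$, a total of $n=\lfloor(1-2\varepsilon)/\varepsilon\rfloor$ times. After each repetition, pay one unit to everybody in $A'$, and let $\varphi(y)=y\wedge1$.

By (i), there is a model $P$ in which each repetition brings a new group of mass $\varepsilon$ to $A'$. Thus $\E_P[\varphi(Y(0))]\geq1-3\varepsilon$. Anybody who receives a payment either starts in $A'$ or passes from $A$ to $A'$ during some repetition. By (ii),
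\begin{align*}
\E_Q[\varphi(Y(0))]\leq2\varepsilon+n(2^{-r}+\varepsilon)\varepsilon\leq2^{-r}+3\varepsilon.
\end{align*}
Let $\varepsilon\downarrow0$.
\end{proof}

\section{Stochastic retirement: Explicit bounds}\label{sec:retirement}

We return to the main example of \citet{CF21}. The state space is finite and contains the states $\mathrm p$ (pensioner) and $\mathrm d$ (dead). The state $\mathrm d$ is absorbing, and the only transition out of $\mathrm p$ leads to $\mathrm d$. Neither the time of retirement nor the previous health status is retained. Assume that no fixed time in $(0,T)$ is a transition time with positive probability. Then $q(s)=P(Z_s=\mathrm p)$ is continuous.

Fix $t<T$ with $q(t)>0$, and let $D(s)=\E[N_{\mathrm{pd}}((t,s])]$ be the expected number of pensioners' deaths in $(t,s]$. Consider the life annuity $B_{\mathrm p}(\d s)=v(s)\,\d s$, where $v$ is bounded and non-negative, and its reserve $V^P_{\mathrm p}(t)=\E_P[Y(t)\,|\,Z_t=\mathrm p]$.

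\begin{proposition}\label{prop:retirement}
It holds that
\begin{align*}
\inf_{P\in\M}V^P_{\mathrm p}(t)&=\frac1{q(t)}\int_t^Tv(s)\,(q(t)-D(s))^+\,\d s,\\
\sup_{P\in\M}V^P_{\mathrm p}(t)&=\frac1{q(t)}\int_t^Tv(s)\min_{t\leq u\leq s}q(u)\,\d s.
\end{align*}
\end{proposition}
\begin{proof}
In every model,
\begin{align*}
(q(t)-D(s))^+\leq P(Z_t=\mathrm p,\,Z_s=\mathrm p)\leq\min_{t\leq u\leq s}q(u),
\end{align*}
because nobody returns to $\mathrm p$. This shows that the two expressions are bounds.

To see that they are sharp, let $r(s)$ be the leftmost or the rightmost term of the last display. In both cases $r$ is continuous and non-increasing, with $r(t)=q(t)$, $0\leq r\leq q$ and $-r(\d s)\leq D(\d s)$. The last two properties follow from $q(s')\geq q(s)-(D(s')-D(s))$ for $t\leq s\leq s'$.

As in the proof of Theorem~\ref{thm:thiele}, it suffices to construct models on $[t,T]$. Let $\Gamma$ have the initial mass $q(t)$ in $\mathrm p$, the transitions $-r(\d s)$ from $\mathrm p$ to $\mathrm d$, and the terminal masses $r(T)$ in $\mathrm p$ and $q(t)-r(T)$ in $\mathrm d$. Since $q(t)-r(s)\leq D(s)\leq P(Z_s=\mathrm d)$, this is a sub-table. For the model $P=\nu_1+\nu_2$ of Corollary~\ref{cor:sub}, we have $\nu_1(Z_t\neq\mathrm p)\leq\varepsilon$ and $\nu_2(Z_t=\mathrm p)\leq\varepsilon$. As $Y(t)$ is bounded,
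\begin{align*}
q(t)V^P_{\mathrm p}(t)=\int Y(t)\,\d\nu_1+O(\varepsilon)=\int_t^Tv(s)\,r(s)\,\d s+O(\varepsilon).
\end{align*}
Let $\varepsilon\downarrow0$.
\end{proof}

The lower bound corresponds to deaths occurring first among those who retired first. The upper bound corresponds to deaths occurring first among the most recent retirees. These two disciplines are familiar from queueing theory \citep{Kin62}. The extremal dependence structures do not depend on $v$, so the bounds are sharp for all such annuities at once.

If nobody retires after time $t$, then $q(s)=q(t)-D(s)$. The two bounds coincide, and the as-if-Markov reserve is correct in every model. This agrees with the Thiele equation of \citet{CF21}, whose backward term is proportional to the rate of new retirements. If instead $q$ is constant and $D(s)=\mu q(t)(s-t)$, then for $v=1$ and $T-t\geq1/\mu$ the bounds are $1/(2\mu)$ and $T-t$. The as-if-Markov value is $(1-e^{-\mu(T-t)})/\mu$. For $\mu=0.05$ and $T-t=20$, these are the figures quoted in Section~\ref{sec:sketch}.

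\end{document}
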